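\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\begin{document}
\title{Exact Rotational Invariance from Gluon Self-Energies\\ in Light-Front Quarkonia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The confining potential that light-front QCD generates at second order depends on the direction of the quark-antiquark separation. Gluon mass operators have so far reduced this dependence, or removed it from the first term of a short-distance expansion. We construct gluon self-energies that remove it completely out to a finite distance $R$ and preserve logarithmic confinement. With positive energy denominators, the potential between quarks of mass $M$ can be made exactly Coulomb plus an oscillator of frequency $\omega$ for $r\le R$ if and only if $M\omega^2R^3<32\,C_F\alpha$. For typical charmonium parameters the limiting distance is $1.1$--$1.4$ fm. We also obtain the potential for the mass operator $m_g^2x_g^2$ in closed form. Its lowest P level is split for every $m_g^2\ge0$, and is exactly degenerate at a negative value.
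\end{abstract}
\newpage

One route from QCD to the constituent quark model starts from a light-front Hamiltonian \cite{wilson} and uses a similarity renormalization group \cite{srg} to eliminate interactions that transfer large energies. Perry found that this procedure yields a logarithmic confining potential already at second order \cite{perry}. Heavy mesons can then be studied with a Schr\"odinger equation \cite{bp,bpw}. Rotations about transverse axes are dynamical on the light front, however, and the potential distinguishes the $z$ axis. Levels that should form one multiplet are split.

Brisudov\'a, Szpigel and Perry \cite{bsp} proposed to repair this by tuning the gluon self-energy. They argued that the potential needs to be symmetric only at short and intermediate distances, because widely separated quarks are accompanied by gluons. They took $M_g^2=m_g^2x_g^2$, where $x_g$ is the gluon's longitudinal momentum fraction. Numerically, the anisotropy between $0.3$ and $1.5$ fm became smaller, and the first-order correction to the lowest P state fell from about 8\% to about 2\%.

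In later work G{\l}azek and collaborators allowed the gluon mass to be a function of the gluon's motion relative to the quarks. They found that the $r^2$ term of the potential is then an isotropic oscillator \cite{glazek04,ggms}. The higher terms are not isotropic, and in the most recent calculations the violation still grows as $r$ approaches the size of the meson \cite{sgmg,glazek26}.\footnote{Two other approaches leave this question open. Ref.~\cite{gub} proposes a different effective interaction, Coulomb plus linear, whose scale is supplied by the small-$x$ regulator. Ref.~\cite{kk} retains the splitting, in a scalar model, and forms superpositions of the split states.}

In this letter we show that these approximate cancellations can be made exact. We first keep the operator of ref.~\cite{bsp} and prove that the splitting of the lowest P level can be tuned to zero, to all orders in the anisotropy. This requires the opposite sign of $m_g^2$, or equivalently a positive quark mass operator. We then let the self-energy depend on transverse momentum, as in ref.~\cite{ggms}, and take either sign. Our main result is an explicit self-energy for which the entire potential is rotationally invariant inside a ball, together with the sharp bound on the radius of that ball. Finally we show that a non-negative gluon mass also gives exact invariance, over a shorter range. All results concern the second-order, spin-independent, nonrelativistic Hamiltonian used in refs.~\cite{bsp,ggms}.

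\medskip

Let $M$ be the quark mass and $\ab=C_F\alpha$. Let $\bq=(q_\perp,q_z)$ be the exchanged momentum, with $|q_z|=2Mx_g$ and $q=|\bq|$. Emitting a gluon raises the free invariant mass squared by $2M\ell$ without the self-energy $M_g^2(\bq)$, and by $2M\ell'$ with it, where
\begin{equation}
\ell=\frac{q^2}{|q_z|}\;,\qquad \ell'=\frac{q^2+M_g^2}{|q_z|}\;.
\end{equation}
In ref.~\cite{bsp} the self-energy is inserted at a cutoff $\lambda$, and a second similarity transformation is run down to a cutoff $\mu$. The corresponding scales for $\ell$ are $\Lambda=\lambda^2P^+/(2M{\cal P}^+)$ and ${\cal L}=\mu^2P^+/(2M{\cal P}^+)$, where $P^+$ is the meson momentum and ${\cal P}^+$ is a reference scale.

Instantaneous exchange contributes $-4\pi\ab/q_z^2$ to the interaction. Each eliminated transverse gluon contributes $4\pi\ab\,q_\perp^2/q_z^2$, divided by $q^2$ in the first transformation and by $q^2+M_g^2$ in the second. The sum is
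\begin{equation}
-4\pi\ab\left[\frac1{q^2}+\frac{q_\perp^2}{q_z^2q^2}\,F(\bq)\right],\qquad
F=\theta(\Lambda-\ell)\left[1-\frac{\ell}{\ell'}\,\theta(\ell'-{\cal L})\right].
\label{F}
\end{equation}
This is Eq.~(10) of ref.~\cite{bsp} for a general $M_g^2$, without the overall cutoff on the $q\bar q$ energy change, which is omitted in defining a local potential. The quark self-energies cancel the infrared divergence. Up to a constant, the Hamiltonian is $H=-\nabla^2/M+V$ with $V=-\ab/r+W$ and
\begin{equation}
W(\br)=\frac{\ab}{2\pi^2}\int d^3q\;\nu(\bq)\,(1-\cos\bq\cdot\br)\;,\qquad
\nu=\frac{q_\perp^2}{q_z^2q^2}\,F\;.
\label{W}
\end{equation}
Eqs.~(33) and (34) of ref.~\cite{ggms} have the same form, with $F=e^{-\ell^2/\Lambda^2}(1-\ell/\ell')$. In both schemes, {\it positive energy denominators, $\ell'>0$, imply $F\le1$}. We always require $\ell'>0$. The exact constructions below use $\Lambda=\infty$, and finite $\Lambda$ is discussed separately.

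We first evaluate $W$ when $F$ depends only on $\ell$. For $q_z>0$, a surface of constant $\ell$ is a sphere $\bq=\frac12\ell(\hat{\bf z}+{\bf n})$ with $|{\bf n}|=1$, and $d^3q/q^2=\frac14d\ell\,d\Omega_{\bf n}$. Using brackets for the average over ${\bf n}$,
\begin{equation}
W=\frac{\ab}{\pi}\int_0^\infty d\ell\,F(\ell)
\left\langle\left(\frac{\ell}{q_z}-1\right)(1-\cos\bq\cdot\br)\right\rangle .
\label{spheres}
\end{equation}
In the parabolic coordinates $\xi=(r+z)/2$ and $\eta=(r-z)/2$,
\begin{equation}
\langle e^{i\bq\cdot\br}\rangle=\frac{e^{i\ell\xi}-e^{-i\ell\eta}}{i\ell r}\;.
\label{ave}
\end{equation}
We also have
\begin{equation}
\left\langle\frac{\ell}{q_z}(1-\cos\bq\cdot\br)\right\rangle
=\left(\int_0^\xi+\int_0^\eta\right)\frac{1-\cos\ell t}{t}\,dt\;.
\label{cin}
\end{equation}
To see this, note from Eq.~(\ref{ave}) that both sides have the $z$ derivative $(\cos\ell\eta-\cos\ell\xi)/r$. At $z=0$ the left side is
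\[
\int_0^1\frac{dy}{y}\left[1-J_0\big(\ell r\sqrt{y(1-y)}\big)\right]
=\sum_{n\ge1}\frac{(-1)^{n+1}(\ell r/2)^{2n}}{n\,(2n)!}\;,
\]
which is also the series of the right side. Combining Eqs.~(\ref{spheres})--(\ref{cin}) gives
\begin{equation}
W=\frac{\ab}{\pi}\left(\int_0^\xi+\int_0^\eta\right)G(t)\left(\frac1t-\frac1r\right)dt\;,\qquad
G(t)=\int_0^\infty d\ell\,F(\ell)(1-\cos\ell t)\;.
\label{closed}
\end{equation}
The angular dependence at fixed $r=\xi+\eta$ follows by differentiation:
\begin{equation}
\left.\frac{\partial W}{\partial\xi}\right|_r
=\frac{\ab}{\pi}\,\frac{\xi\eta}{r}\left[\frac{G(\xi)}{\xi^2}-\frac{G(\eta)}{\eta^2}\right].
\label{angle}
\end{equation}

For massless gluons $F=\theta({\cal L}-\ell)$. Let $v(r_\perp,z)$ denote the full potential $V$ in this case, with $\ab={\cal L}=1$, so that $G(t)=1-\sin t/t$. Eq.~(\ref{closed}) reproduces the angular average and the value on the $z$ axis given in Eqs.~(25) and (27) of ref.~\cite{bp}. The derivative of $G(t)/t^2$ is
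\[
-\frac{2+\cos t}{t^4}\left[t-\frac{3\sin t}{2+\cos t}\right].
\]
This is negative for $t>0$, because the bracket vanishes at zero and has derivative $(1-\cos t)^2/(2+\cos t)^2$. Moreover, $v$ increases with $\xi$ and with $\eta$, since $G\ge0$, and both of these increase with $r_\perp$. Hence, for $r_\perp,z\ne0$,
\begin{equation}
\frac{\partial v}{\partial(z^2)}<\frac{\partial v}{\partial(r_\perp^2)}\;,\qquad
\frac{\partial v}{\partial(r_\perp^2)}>0\;.
\label{mono}
\end{equation}

\medskip

Now take $M_g^2=m_g^2x_g^2$, and set $b^2=1+m_g^2/4M^2$. The denominators are positive for every $b>0$, which includes negative values of $m_g^2$. Such values can be realized with a positive operator. Adding $m_q^2x^2$ to the squared mass of each quark and antiquark adds $m_q^2(1-\sum x_g)$ to the invariant mass squared of any state. Apart from a constant, this is the gluon operator with $m_g^2=-m_q^2$.

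For $\Lambda=\infty$ the first bracket in Eq.~(\ref{F}) becomes
\[
\frac1{q_z^2}-\frac{q_\perp^2}{q_z^2\,(q_\perp^2+b^2q_z^2)}\,
\theta\big(q_\perp^2+b^2q_z^2-{\cal L}|q_z|\big)\;.
\]
Substituting $q_\perp={\cal L}q_\perp'/b$ and $q_z={\cal L}q_z'/b^2$ turns this into $b^4/{\cal L}^2$ times the massless expression. Dropping an $\br$-independent self-energy, we obtain
\begin{equation}
V(r_\perp,z)=\ab{\cal L}\;v\big({\cal L}r_\perp/b,\;{\cal L}z/b^2\big)\;.
\label{dilation}
\end{equation}
The operator of ref.~\cite{bsp} therefore acts as an anisotropic dilation of the massless potential. It confines logarithmically for every $b$.

The lowest P level consists of the lowest state with $L_z=0$ that is odd in $z$, and the lowest states with $L_z=\pm1$. Call their exact energies $E_0$ and $E_1$. We compare them by the familiar exchange of angular momentum for dimension. Writing $\psi=z\chi$ turns $\nabla^2$ into the Laplacian on $\mathbb R^2\times\mathbb R^3$, acting on functions that are radial in each factor. Writing $\psi=r_\perp e^{i\varphi}\chi$ gives the Laplacian on $\mathbb R^4\times\mathbb R$. Thus $E_0$ and $E_1$ are both ground state energies on $\mathbb R^5$, with $r=|{\bf y}|$. For $E_0$ the potential is evaluated at $z^2=y_3^2+y_4^2+y_5^2$, and for $E_1$ at $z^2=y_5^2$. When $b\ge1$, Eqs.~(\ref{mono}) and (\ref{dilation}) show that $V$ strictly decreases with $z^2$ at fixed $r$. The variational principle then gives
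\begin{equation}
E_0<E_1\qquad\mbox{for all } m_g^2\ge0\;.
\label{order}
\end{equation}

To treat $b<1$ we use the arguments of $v$ in Eq.~(\ref{dilation}) as coordinates. Then $H=(\ab{\cal L}/c)\,K$, where
\begin{equation}
K=-(1+\tau)\nabla_\perp^2-(1-\tau)\partial_z^2+c\,v\;,\qquad
\tau=\frac{b^2-1}{b^2+1}\;,\qquad
c=\frac{2b^4}{1+b^2}\,\frac{M\ab}{\cal L}\;.
\end{equation}
At $b=1$, $c$ is the dimensionless coupling of refs.~\cite{bpw,bsp}. Fix any $c>0$, and let $e_0(\tau)$ and $e_1(\tau)$ be the eigenvalues of $K$ that correspond to $E_0$ and $E_1$. Each is an infimum of linear functions of $\tau$, so it is concave and continuous on $(-1,1)$. By Eq.~(\ref{order}), $e_0(0)<e_1(0)$.

This order is reversed as $\tau\to-1$. We have $v\ge-1/|z|$, and on odd functions $-\partial_z^2-c/|z|$ is the S-wave Coulomb Hamiltonian. Hence $e_0\ge-c^2/4$ for all $\tau\le0$. For $e_1$ take the trial function $\delta^{-1}\chi(r_\perp/\delta)e^{i\varphi}f(z)$ with $\delta^2=1+\tau$. Here $\chi$ and $f$ are smooth with compact support, $\chi$ vanishes near zero, and $f(0)\neq0$. The kinetic and confining energies stay bounded, while the Coulomb energy behaves as a positive multiple of $\ln\delta$. So $e_1\to-\infty$, and the two levels cross.

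{\it For every $c>0$ there is an $m_g^2$ between $-4M^2$ and $0$ at which the lowest P level is exactly degenerate. No $m_g^2\ge0$ has this property.} The coupling $c$, the energy unit and $M$ all remain available for fitting the spectrum.

The crossing survives at large finite $\Lambda$. The part of the interaction removed by this cutoff is bounded by $4\pi\ab|b^2-1|\,\theta(\ell-\Lambda)/q^2$. It tends to zero in $L^1$ for $q<{\cal L}$ and in $L^2$ for $q>{\cal L}$. The change in $V$ therefore tends to zero in $L^\infty+L^2$. The eigenvalues converge, and $e_0-e_1$ still changes sign.

\medskip

We turn to a general self-energy $M_g^2(x_g,q_\perp)$ and ask that the potential itself be rotationally invariant. We assume only that $F\le1$ and that $\int d^3q\,|\nu|\min(1,q^2)<\infty$, so that Eq.~(\ref{W}) converges. Invariance at all distances would exclude confinement. It would make $\nu$ radial, and since $\nu\le q_\perp^2/(q_z^2q^2)$, which vanishes on the $z$ axis, we would have $\nu\le0$ and $W\le0$.

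Suppose instead that $W$ is rotationally invariant for $r\le R$. Let $u$ be a smooth real radial function supported in $r<R/2$, with Fourier transform $\hat u$. The convolution $u*u$ is supported in $r<R$. Integrating Eq.~(\ref{W}) against $\partial_z^2(u*u)$ replaces $1-\cos\bq\cdot\br$ by $q_z^2\hat u^2$. On the left side $\partial_z^2$ may be replaced by $\frac13\nabla^2$. The angular average of $q_\perp^2/q^2$ is $\frac23$, so
\begin{equation}
\int d^3r\,(u*u)\,\nabla^2W
=8\pi\ab\int d^3r\,u^2-\frac{3\ab}{2\pi^2}\int d^3q\,\frac{q_\perp^2}{q^2}\,(1-F)\,\hat u^2\;.
\label{sumrule}
\end{equation}
Consider the oscillator of refs.~\cite{glazek04,ggms},
\begin{equation}
W=\tfrac14M\omega^2r^2\qquad\mbox{for all } r\le R\;,
\label{osc}
\end{equation}
for which $\nabla^2W=\frac32M\omega^2$. Let $u$ tend to the characteristic function of the ball of radius $R/2$, whose volume is $\pi R^3/6$. By Fatou's lemma the last integral in Eq.~(\ref{sumrule}) stays strictly positive. Indeed, the limiting $\hat u$ is nonzero almost everywhere, and $F\equiv1$ violates the convergence assumption. It follows that
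\begin{equation}
M\omega^2R^3<32\,\ab\;.
\label{bound}
\end{equation}
This holds for every self-energy and all cutoffs, in either scheme.

We now show that Eq.~(\ref{bound}) is also sufficient. We need functions bounded above by one whose cosine transforms are exactly quadratic on an interval. They are supplied by the following extension theorem, due to Krein and to Dym and Gohberg \cite{krein}. Let $h$ be real, even and continuous on $[-1,1]$, and let ${\sf h}$ be the operator on $L^2(0,1)$ with kernel $h(t-t')$. Assume that $1-{\sf h}$ is positive definite, and define
\begin{equation}
\gamma=(1-{\sf h})^{-1}h\;,\qquad D(y)=1+\int_0^1dt\,\gamma(t)\,e^{iyt}\;.
\end{equation}
Then $D$ has no zeros for ${\rm Im}\,y\ge0$. For real $y$ one has $1-|D(y)|^{-2}=\int dt\,\tilde h(t)e^{iyt}$, where $\tilde h$ is integrable on the line and equals $h$ on $[-1,1]$.

We apply this, for $-\frac12<\epsilon<1$, to
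\begin{equation}
h(t)=h_0-6\epsilon t^2\;,\qquad
h_0=\frac{3\epsilon\,(10-2\epsilon+\epsilon^2)}{5\,(1+2\epsilon)}\;.
\end{equation}
With $t$ and $t'$ measured from the midpoint of the interval, the kernel is $h_0-6\epsilon(t^2+t'^2)+12\epsilon tt'$. Its odd part has the single eigenvalue $\epsilon<1$. Its even part has two eigenvalues $\kappa_-\le\kappa_+$, with sum $h_0-\epsilon$ and product $-\epsilon^2/5$. Thus $\kappa_-\le0$, and
\[
(1-\kappa_+)(1-\kappa_-)=\frac{(1-\epsilon)^3}{1+2\epsilon}>0\;.
\]
So $\kappa_+<1$, and the theorem applies. The solution is
\begin{equation}
\gamma(t)=\frac{6\epsilon}{(1-\epsilon)^2}\,(1-t)\,\big[1-\epsilon+(1+2\epsilon)\,t\big]\;.
\end{equation}
To check it, note that $h+{\sf h}\gamma=h_0I_0-6\epsilon(I_0t^2-2I_1t+I_2)$, where
\[
I_0=1+\!\int_0^1\!\gamma=\frac{1+2\epsilon}{(1-\epsilon)^2},\quad
I_1=\!\int_0^1\! t\gamma=\frac{3\epsilon}{2(1-\epsilon)^2},\quad
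I_2=\!\int_0^1\! t^2\gamma=\frac{\epsilon(8+\epsilon)}{10(1-\epsilon)^2}.
\]

The function $D$ is therefore elementary, and so is
\begin{equation}
\phi_\epsilon(y)=1-\frac1{|D(y)|^2}+{\rm Re}\,\frac{e^{iy}}{(1-iy)^2D(y)^2}\;.
\end{equation}
The last term is included to give the gluon an energy gap. Its cosine transform vanishes for $|t|\le1$, as one sees by closing the contour in the upper half plane. Consequently
\begin{equation}
\int_0^\infty dy\,\phi_\epsilon(y)=\pi h_0\;,\qquad
\int_0^\infty dy\,\phi_\epsilon(y)(1-\cos yt)=6\pi\epsilon\,t^2\quad(|t|\le1)\;.
\label{quadratic}
\end{equation}
Since $\gamma(1)=0$, we have $D=1+i\gamma(0)/y+O(y^{-2})$, and hence $\phi_\epsilon=O(y^{-2})$ at large $y$. The function $1-\phi_\epsilon$ is smooth and even, vanishes at zero, and is at least $|D|^{-2}y^2/(1+y^2)$. So there are positive constants $C_1$ and $C_2$, depending on $\epsilon$, with
\begin{equation}
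C_1\min(1,y^2)\le1-\phi_\epsilon(y)\le C_2\min(1,y^2)\;.
\label{twosided}
\end{equation}

For $0<\epsilon<1$, the choice $F=\phi_\epsilon(R\ell)$ already gives exact invariance. By Eq.~(\ref{quadratic}), $G(t)=6\pi\epsilon t^2/R^3$ for $t\le R$, and Eq.~(\ref{closed}) yields $W=\epsilon\ab r^2/R^3$ for $r\le R$. At large $t$, $G$ tends to $\pi h_0/R>0$, so
\begin{equation}
W=\frac{\ab h_0}{R}\big[\ln(1+\xi/R)+\ln(1+\eta/R)\big]+o(\ln r)\;.
\label{log}
\end{equation}
This potential confines in every direction. As $\epsilon\to1$, its radius of invariance approaches half of that allowed by Eq.~(\ref{bound}).

To reach the full radius we let the profile depend on direction. Set $s=|q_z|/q$, so that $\ell=q/s$, and choose $0<s_1\le s_0<\frac14$. Define
\begin{equation}
M_g^2=\frac{q^2F}{1-F}\;,\qquad
F=\begin{cases}
\phi_\epsilon(Rq)\,, & s>s_0\,,\\
\phi_{-1/4}(Rq)\,, & s_1<s\le s_0\,,\\
\phi_\epsilon(R\ell)\,, & s\le s_1\,.
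\end{cases}
\label{mass}
\end{equation}
In each zone the argument of $\phi$ is at most $R\ell$, so Eq.~(\ref{twosided}) gives
\[
\ell'=\frac{\ell}{1-F}\ge\frac1{C_2R}\;,
\]
with $C_2$ the larger of the two constants involved. Gluon emission thus has a gap. For $\Lambda=\infty$ and any ${\cal L}$ below the gap, Eq.~(\ref{F}) returns precisely this $F$. At fixed $q_\perp$ the self-energy is $O(x_g^2)$ as $x_g\to0$, which is the power singled out numerically in ref.~\cite{bsp}.

For $r\le R$, Eq.~(\ref{quadratic}) performs the radial integral in Eq.~(\ref{W}) along every direction of $\bq$. The azimuthal average of $(\bq\cdot\br)^2/q^2$ is $s^2z^2+\frac12(1-s^2)r_\perp^2$. We obtain, with no expansion in $r$,
\begin{equation}
W=\frac{12\,\ab}{R^3}\int_0^1ds\,a(s)\,(1-s^2)\left[r^2+\frac{1-3s^2}{2s^2}\,r_\perp^2\right],
\end{equation}
where $a(s)$ equals $\epsilon$, $-\frac14$ and $\epsilon s^3$ in the three zones, respectively.

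The coefficient of $r_\perp^2$ is positive when $s_1=s_0$. In that case the third zone contributes positively, and the first contributes a positive multiple of $1/s_0-4+4s_0-s_0^3>0$. As $s_1\to0$, the middle zone drives the coefficient continuously to $-\infty$. We choose $s_1$ so that it vanishes.

The coefficient of $r^2$ is then at least $(8\epsilon-15s_0)\,\ab/R^3$. This comes arbitrarily close to $8\ab/R^3$, the limit set by Eq.~(\ref{bound}). Any smaller positive coefficient is obtained by carrying out the construction with a larger radius. Finally, $F$ differs from $\phi_\epsilon(R\ell)$ only for $s>s_1$, where the difference is bounded and $O(q^{-2})$. The corresponding change in $\nu$ is integrable, so $W$ changes by a bounded function and Eq.~(\ref{log}) still holds. This proves our main result.

{\it A gluon self-energy with positive energy denominators can make the potential exactly $-C_F\alpha/r+\frac14M\omega^2r^2$ throughout $r\le R$, with $\omega>0$, if and only if $M\omega^2R^3<32\,C_F\alpha$. Whenever this holds, the self-energy can be chosen so that gluon emission has a gap and the potential confines logarithmically in every direction.}

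For orientation, take $M=1.6$ GeV and $\alpha=0.55$ from ref.~\cite{bsp}, and the range $\omega=0.2$--$0.3$ GeV suggested in ref.~\cite{ggms}. The limiting radius is $1.41$ fm at the lower frequency and $1.08$ fm at the higher one. This covers the short distances and most of the intermediate range considered in ref.~\cite{bsp}.

At finite $\Lambda$ the function $W$ is analytic. Eq.~(\ref{osc}) would then extend to all $r$, contrary to Eq.~(\ref{bound}), so some error is unavoidable. It can be made smaller than any power of $1/\Lambda$. Multiply each $\phi$ by the Fourier transform of a smooth, non-negative, positive-definite function with unit integral and support in $|t|<\delta$. This factor lies between zero and one. Eq.~(\ref{twosided}) is preserved, and the quadratic identity in Eq.~(\ref{quadratic}) holds for $|t|\le1-\delta$. The small loss of radius does not matter, because Eq.~(\ref{bound}) is strict. Now $F$ decreases faster than any power of $\ell$. By Eqs.~(\ref{spheres}) and (\ref{cin}), removing $\ell>\Lambda$ changes $W$ by $O(\Lambda^{-N})$ for every $N$, uniformly in the ball.

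The same estimate holds with the Gaussian cutoff of ref.~\cite{ggms}, which can realize any $F<e^{-\ell^2/\Lambda^2}$. For large $\Lambda$, Eq.~(\ref{twosided}) shows that our $F$ satisfies this condition up to a fixed fraction of $\Lambda$. Above that value of $\ell$ we set $M_g^2=0$.

Invariance inside a ball also controls the higher multiplets. Keep $F$, $\alpha$ and $R$ fixed and let $M$ grow. Any given level lies below a negative constant times $M\ab^2$, while $V$ is bounded below for $r>R/2$. The standard barrier estimate \cite{agmon} then bounds the probability of $r>3R/4$ by $O(e^{-CM\ab R})$, where $C>0$ depends on the level. Cut the eigenfunctions off smoothly between $3R/4$ and $R$. The min-max principle places each eigenvalue within $O(e^{-CM\ab R})$, possibly with a smaller $C$, of the corresponding Dirichlet eigenvalue in the ball. That problem is rotationally invariant. Hence {\it the splitting of every fixed multiplet is exponentially small in the ratio of $R$ to the Bohr radius.}

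\medskip

The self-energy in Eq.~(\ref{mass}) takes both signs, and for an exact oscillator it must. The identity $4(1-\cos x)-(1-\cos2x)=2(1-\cos x)^2$ shows that $4W(\br)>W(2\br)$ for every nonzero $F\ge0$. Exact rotational invariance itself does not require negative values, as we now show with a linear potential. Take $\Lambda=\infty$ and ${\cal L}=0$, so that $M_g^2=q^2F/(1-F)$ is non-negative whenever $0\le F<1$. Choose
\begin{equation}
\nu=\frac{2\sigma}{\ab}\,\frac{w(q)}{q^4}\,\big[1-J_0(3Rq_\perp)\big]\;,\qquad
w=\tfrac83\sin^4\frac{qR}{2}=1-\tfrac43\cos qR+\tfrac13\cos2qR\;.
\label{linear}
\end{equation}
Since $0\le1-J_0(x)\le x^2/4$, we have $0\le F\le12\sigma R^2/\ab$.

Define $U(r)=(\sigma/\pi^2)\int d^3q\,w\,q^{-4}\cos\bq\cdot\br$. Then
\[
(rU)''=-\frac{4\sigma}{\pi}\int_0^\infty\frac{dq}{q}\,w\sin qr
=-2\sigma\left[1-\tfrac43\theta(r-R)+\tfrac13\theta(r-2R)\right].
\]
The function $U$ is finite at the origin and vanishes at infinity. Therefore $U=\sigma(\frac43R-r)$ for $r\le R$, $U=\sigma(2R-r)^2/3r$ for $R\le r\le2R$, and $U=0$ beyond. The Bessel function in Eq.~(\ref{linear}) averages $U$ over translations around a transverse circle of radius $3R$, and this average vanishes for $r\le R$. Thus $W=U(0)-U(r)=\sigma r$ throughout the ball.

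This potential levels off at large distances, but confinement can be restored without changing it in the ball. Assume $12\sigma R^2<\ab$, and average Eq.~(\ref{linear}) over a small interval of radii just above $R$. Then $\sup F<1$, and $\nu$ is at least a positive multiple of $q_\perp^2(1+q^2R^2)^{-3}$.

Let $W_0$ be the smooth confining potential obtained from $F=\theta(1-R\ell)$. Let $\zeta(r)$ and $\beta(r_\perp)$ be smooth with compact support. We require $\zeta=1$ for $r\le R$, $\beta=0$ for $r_\perp\le R$, and $\int d^2r_\perp\,\beta=1$. The function
\[
S=\zeta W_0-\beta\int d^2r_\perp\,\zeta W_0
\]
is smooth, has compact support, and equals $W_0$ in the ball. Its Fourier transform is axially symmetric and vanishes at $q_\perp=0$, so it is bounded by a multiple of $q_\perp^2(1+q^2R^2)^{-3}$. Adding a small positive multiple of $W_0-S$ to $W$ therefore preserves $0\le F<1$. It leaves $W$ unchanged for $r\le R$ and makes it grow logarithmically at large $r$.

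{\it If $0<\sigma R^2<C_F\alpha/12$, a non-negative gluon mass gives a confining potential that equals $-C_F\alpha/r+\sigma r$ exactly for $r\le R$.}

The scaling of this condition cannot be improved. In Eq.~(\ref{sumrule}) let $u$ tend to $\theta(R/2-r)\sin(\pi r/R)/r$. On its support, this function is an eigenfunction of the kernel $1/|\br-\br'|$ with eigenvalue $4R^2/\pi$. Since $\nabla^2W=2\sigma/r$, every self-energy that gives a linear potential in the ball obeys $\sigma R^2\le\pi^2C_F\alpha$. We have not found the sharp constant in this case, and for the physical string tension the constant $1/12$ corresponds to only about $0.1$ fm.

\vspace{0.5cm}

To conclude, tuning self-energies can remove violations of rotational invariance that earlier calculations could only reduce. The operator $m_g^2x_g^2$ makes the lowest P level exactly degenerate once its sign is left free. A self-energy that also depends on transverse momentum turns the Coulomb plus oscillator potential, previously the start of a Taylor series, into the exact second-order potential inside a ball. The radius can be anything below $(32\,C_F\alpha/M\omega^2)^{1/3}$, and no self-energy with positive denominators does better. As in refs.~\cite{bsp,ggms}, these self-energies are chosen and have not been derived from QCD. We have not refitted the spectrum, and we have no uniform control of the gap, or of higher orders in $\alpha$, as the limiting radius is approached. Extending the isotropic oscillator beyond that radius requires explicit gluons or operators other than the gluon self-energy.

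\end{document}
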